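\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\FM}{FM}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The frog model on the 4-ary tree is transient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the frog model on the $d$-ary tree, a simple random walk starts from the root, and every other vertex releases a new walk when it is first visited. Hoffman, Johnson, and Junge showed that the root is visited finitely often when $d\geq5$, and conjectured the same for $d=4$. We prove this conjecture, and show that transience survives a small additional drift towards the root. We also prove that the critical density for the model with a Poisson number of particles per site is asymptotic to $d/e$. Previously only its order was known.
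\end{abstract}

\maketitle

\section{Introduction}

Write $\T_d$ for the infinite tree with root $\varnothing$ in which every vertex has $d$ children. The frog model $\FM(d,p)$ begins with one active particle at $\varnothing$ and one dormant particle at every other vertex. Active particles move independently. They step to the parent vertex with probability $p$ and to a uniformly chosen child otherwise, and from the root they always step to a uniformly chosen child. A dormant particle becomes active when its vertex is first visited. The choice $p=1/(d+1)$ gives simple random walks. Let $V$ be the total number of steps into the root. The model is \emph{transient} if $V<\infty$ almost surely and \emph{recurrent} if $V=\infty$ almost surely.

Alves, Machado, and Popov \cite{AMP} asked which of these occurs for simple random walks. Hoffman, Johnson, and Junge \cite{HJJ17} proved recurrence for $d=2$ and transience for $d\geq5$. They conjectured recurrence for $d=3$ and transience for $d=4$ \cite[Conjecture 2]{HJJ17}. Their proof for $d=5$ is a computer-assisted comparison with a branching random walk that has 27 types, and they judged the analogous computation for $d=4$ to be out of reach. Both cases are listed as open in \cite{AJ}. Our main result settles the case $d=4$. We do not treat $d=3$.

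\begin{theorem}\label{thm:main}
The frog model with simple random walks on $\T_4$ is transient, and $\E V<5$. The same holds if the numbers of dormant particles at the vertices are independent with means at most $1$.
\end{theorem}

The critical drift $p_d=\inf\{p\colon \FM(d,p)\text{ is recurrent}\}$ was introduced in \cite{BFJJT}. Upper bounds have been improved in \cite{GTW,BJL,Mat}. For instance, Bailey, Junge, and Liu \cite{BJL} proved that $p_4\leq 27/100$. The best lower bound we know of is $p_4\geq1/5$, which comes from activating every particle at time zero. We show that this bound is not attained.

\begin{theorem}\label{thm:drift}
$p_4>1/5$.
\end{theorem}

Now give the non-root vertices independent $\Poi(\mu)$ numbers of dormant particles, and use simple random walks. There is a critical density $\mu_c(d)$ below which this model is transient and above which it is recurrent \cite{HJJ16}. Johnson and Junge \cite{JJ16} proved that $0.24d\leq\mu_c(d)\leq2.28d$ for large $d$. We find the constant.

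\begin{theorem}\label{thm:e}
$\lim_{d\to\infty}\mu_c(d)/d=1/e$.
\end{theorem}

\subsection{Overview of proofs}
A simple random walk started at level $n$ of $\T_4$ reaches the root with probability $4^{-n}$, and level $n$ has $4^n$ vertices. So $\E V$ is finite if the expected number of visited vertices on one fixed ray is finite. We bound this number by induction on the depth to which dormant particles are placed.

When the ray's first vertex is reached, the rest of the tree is in a complicated, partly explored state. Lemma~\ref{lem:step} replaces this state by one number, a killing rate at that vertex. The tool is concavity in the number of particles, a property that Johnson and Junge \cite{JJ18} used to compare initial configurations. We also need a lower bound on the probability that the first vertex is never reached. Lemma~\ref{lem:tilt} gives one by a change of measure, whose entropy cost is again a count along a ray. These two estimates close the induction. What remains is to evaluate some elementary functions at three points. The values are tabulated and can be checked with a calculator.

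Activation along a ray has been used before to prove survival of the frog model with death \cite{GR}. The weights in \eqref{eq:weights} are modelled on the Gontcharoff polynomials that describe the final size of an epidemic \cite{LP}.

For Theorem~\ref{thm:e}, take $\mu=cd$ and suppose that a visited subtree sends a mean of $x$ particles to its parent. Then a fraction of about $1-e^{-x}$ of the children of a visited vertex are visited. This suggests $x=c+x(1-e^{-x})$, which is solvable exactly when $c\leq1/e$. Our lower bound makes this rigorous. The upper bound is a new estimate within the Poisson bootstrap of \cite{HJJ16,JJ16}, which is also the method of \cite{BJL}.

\subsection{Organization}
Section~\ref{sec:killed} introduces a family of killed frog models and proves the inequalities that relate them. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:drift}. Section~\ref{sec:e} proves Theorem~\ref{thm:e} and can be read independently.

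\section{The killed frog model and associated inequalities}\label{sec:killed}

We assign each particle its whole path in advance. The set of visited vertices, and the number of steps along each edge, then do not depend on the order in which active particles move. By the strong Markov property, we may choose this order using what has been revealed so far.

\subsection{The process}
Fix an integer $m\geq1$ and reals $\lambda\geq0$ and $\omega>0$. The \emph{killed frog model} $\Sigma=(m,\lambda,\omega)$ lives on the tree whose root has $m$ children and whose other vertices have four. Particles move as follows.
\begin{itemize}
\item From the root, a particle steps to each child with probability $1/(m+\lambda)$ and is killed with probability $\lambda/(m+\lambda)$.
\item From level one, it steps to the root with probability $\omega/(4+\omega)$ and to each child with probability $1/(4+\omega)$.
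\item From any other vertex, it steps to a uniformly chosen neighbor.
\end{itemize}
The model of \emph{depth} $N$ has one dormant particle at each vertex of levels $1,\dots,N$. It starts with $k$ active particles at the root. There are finitely many particles and each is transient, so the number of steps taken from any vertex has finite mean.

Fix a ray $\varnothing,v_1,v_2,\dots$ and set
\[
\pi(k)=\P(v_1\text{ is visited}),\qquad u(k)=\sum_{n=1}^N\P(v_n\text{ is visited}).
\]
Write $\Delta u(k)=u(k+1)-u(k)$. First step analysis shows that
\[
r=\frac{\omega}{3+\omega}\qquad\text{and}\qquad h=\frac1{1+\lambda+(m-1)(1-r)}
\]
are the probabilities that a single particle reaches $\varnothing$ from $v_1$, and $v_1$ from $\varnothing$.

\subsection{Properties of $u$}

\begin{fact}\label{fact:root}
The expected number of initially dormant particles that reach the root is $mr\,u(k)$.
\end{fact}

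\begin{proof}
Whether a particle is activated does not depend on its own path. Level $n$ has $m4^{n-1}$ vertices, and a path started there reaches the root with probability $4^{-(n-1)}r$.
\end{proof}

\begin{fact}\label{fact:concave}
For any set of dormant particles, the probability that a given vertex is visited is nondecreasing and concave in $k\geq0$. Moreover, for $k\geq1$,
\begin{equation}\label{eq:concave}
\Delta u(k)\leq\frac{u(k)}k\quad\text{and}\quad
\Delta u(k)\leq\frac k{k+2}u(k+2)-\frac{k-1}{k+1}u(k+1).
\end{equation}
\end{fact}

\begin{proof}
Condition on the paths of the dormant particles. The visited set is then a union of $k$ independent, identically distributed sets, one for each initial particle. So the probability in question is $\E[1-\xi^k]$ for some random $\xi\in[0,1]$. This gives everything but the last inequality. For the function $1-\xi^k$, that inequality becomes, after division by $1-\xi$,
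\[
\xi^k\leq\frac2{(k+1)(k+2)}\sum_{i=0}^k\xi^i+\frac k{k+2}\xi^{k+1}.
\]
The weights on the right sum to $1$ and the average exponent is $k$, so this is the inequality of arithmetic and geometric means.
\end{proof}

\subsection{One step along the ray}
Set
\[
A=3.2,\qquad B=0.53,\qquad C=0.95.
\]
Our induction hypothesis concerns the models $(4,\ell,1)$ of depth $N$:
\begin{equation}\tag{$*_N$}
1+u(k)\leq A+B(k-1)+C\big(\tfrac34-\ell\big)^+\quad\text{for all }k\geq2,\ \ell\geq0.
\end{equation}

Consider any $\Sigma=(m,\lambda,\omega)$ of depth $N\geq1$, and let $T$ be the subtree rooted at $v_1$. In a \emph{first phase}, run the process while freezing every particle that arrives at $v_1$. Let $H(k)$ be the number of particles frozen, so that $\pi(k)=\P(H(k)\geq1)$. Outside of $T$, the first phase is the model
\[
\Sigma^-=(m-1,\lambda+1,\omega).
\]
Denote its ray count by $u^-$, with $u^-=0$ if $m=1$. Freezing only shortens paths, so $u^-\leq u$ by symmetry. Fact~\ref{fact:root} gives
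\begin{equation}\label{eq:EH}
\E H(k)=h\big(k+(m-1)r\,u^-(k)\big).
\end{equation}

Let $S$ be the set of particles outside $T$ that are still dormant after the first phase. Let $y(S)$ be the expected number of particles frozen in a first phase that starts with one active particle at the root and with dormant set $S$. This quantity is increasing in $S$. Releasing one of $k+1$ initial particles last, we see that
\begin{equation}\label{eq:y}
h\leq y(S)\leq\E H(1),\qquad \E\,y(S)=\E H(k+1)-\E H(k).
\end{equation}

\begin{lemma}\label{lem:step}
Assume $(*_{N-1})$. If $\E H(1)\leq1$, then for all $k\geq1$,
\[
u(k)\leq\E\Big[\mathbf 1\{H(k)\geq1\}\Big(A+BH(k)+C\big(\tfrac34-\omega(1-y(S))\big)^+\Big)\Big].
\]
\end{lemma}

\begin{proof}
Condition on a first phase with $H(k)\geq1$. There are now $H(k)+1\geq2$ active particles at $v_1$. Put $y=y(S)\leq1$ and $\ell=\omega(1-y)$.

Continue the process in rounds. In each round we release one particle from $v_1$. We then run it, and all particles activated as a result, freezing those that reach $v_1$. Almost surely, no particle is left at $v_1$ after finitely many rounds.

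We compare this with the model $(4,\ell,1)$ on $T$, run in rounds in the same way. In that model, let $\Phi(j,I)$ be the expected number of particles on the ray that will be activated, given that there are $j$ active particles at $v_1$ and the dormant set is $I$. Let $\Psi(j,I)$ be the same expectation given that the next step is to a child of $v_1$. For $j\geq1$ we have $(4+\ell)\Phi(j,I)=4\Psi(j,I)+\ell\,\Phi(j-1,I)$. Equivalently,
\begin{equation}\label{eq:harmonic}
\Phi(j,I)=\frac4{4+\omega}\Psi(j,I)+\frac\omega{4+\omega}\big[(1-y)\Phi(j-1,I)+y\,\Phi(j,I)\big].
\end{equation}

In $\Sigma$, a round begins with a step to a child with probability $4/(4+\omega)$, and it then has the same law as in the comparison model. Otherwise it begins with a step to $\varnothing$. Such a round leaves $I$ unchanged and delivers some number $X$ of particles to $v_1$. The dormant set outside $T$ is contained in $S$, so $X$ has conditional mean at most $y$. Since $X$ is a nonnegative integer, Fact~\ref{fact:concave} gives
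\[
\Phi(j-1+X,I)\leq\Phi(j-1,I)+X\big(\Phi(j,I)-\Phi(j-1,I)\big).
\]
The conditional mean of the right side is at most the bracket in \eqref{eq:harmonic}.

Hence, in $\Sigma$, the current value of $\Phi$ plus the number of particles activated so far among $v_2,\dots,v_N$ is a nonnegative supermartingale. The expected final number is therefore at most the initial value of $\Phi$. Add $1$ for $v_1$ and apply $(*_{N-1})$.
\end{proof}

To put this in a usable form, define
\begin{gather*}
a=A+C\big(\tfrac34-\omega(1-h)\big)^+,\qquad
\Gamma=\frac1{1-(m-1)rh(B+C\omega/2)},\\
M(k)=Bu^-(k)+C\omega\,\Delta u^-(k),\qquad R(k)=Bhk+(m-1)rh\,M(k).
\end{gather*}

\begin{lemma}\label{lem:upper}
Assume $(*_{N-1})$. Suppose that $m\leq4$, and that $\omega=1$ or $\omega\leq3/4$. Then
\begin{equation}\label{eq:upper}
u(k)\leq a\pi(k)+R(k)\qquad\text{for }k\geq1.
\end{equation}
If $m\leq2$, then also
\begin{equation}\label{eq:small}
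u(k)\leq\Gamma\big(a\pi(k)+Bhk\big)\qquad\text{for }k\geq2.
\end{equation}
\end{lemma}

\begin{proof}
We first show by induction on $m$ that
\begin{enumerate}
\item[(i)] $\E H(1)\leq1-h\lambda$, and
\item[(ii)] $r\,u(1)\leq1-r$ whenever $m\leq3$ and $\lambda\geq1$.
\end{enumerate}
Claim (i) follows from \eqref{eq:EH} and, when $m\geq2$, from (ii) for $\Sigma^-$. Given (i), Lemma~\ref{lem:step} and the bound $\pi(1)\leq\E H(1)$ yield
\[
u(1)\leq(1-h\lambda)\big(A+B+C(\tfrac34-\omega h\lambda)^+\big).
\]
In the setting of (ii) we have $h\lambda\geq1/(4-2r)$. If $\omega=1$, this gives $u(1)\leq\frac57(A+B+\frac{13}{28}C)<3$. If $\omega\leq3/4$, it gives $u(1)\leq\frac34(A+B+\frac34C)<4$. Since $(1-r)/r=3/\omega$, claim (ii) follows.

So Lemma~\ref{lem:step} applies. Because $y(S)\geq h$, it implies
\[
u(k)\leq a\pi(k)+B\,\E H(k)+C\omega\big(\E\,y(S)-h\big).
\]
By \eqref{eq:EH} and \eqref{eq:y}, this is \eqref{eq:upper}. For $k\geq2$, the first inequality in \eqref{eq:concave} and $u^-\leq u$ give $M(k)\leq(B+C\omega/2)u(k)$. Rearranging \eqref{eq:upper} proves \eqref{eq:small}.
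\end{proof}

When $m\geq3$ we need a better bound on $M$. Let $\omega\in\{3/4,1\}$, so that $B<C\omega<2B$. Write $M(k)=Bu^-(k+1)+(C\omega-B)\Delta u^-(k)$. The second inequality in \eqref{eq:concave} gives
\begin{equation}\label{eq:M}
M(k)\leq\Big(B-\frac{k-1}{k+1}(C\omega-B)\Big)u^-(k+1)+\frac k{k+2}(C\omega-B)u^-(k+2),
\end{equation}
and both coefficients are positive. In particular, if $x\geq0$ and $u^-(j)\leq x+x'j$ for all $j>k_0$, then
\begin{equation}\label{eq:Maffine}
M(k)\leq\Big(B+\frac{2(C\omega-B)}{(k_0+1)(k_0+2)}\Big)x+(Bk+C\omega)x'\qquad\text{for }k\geq k_0.
\end{equation}

\subsection{A change of measure}
We compare $\Sigma=(m,\lambda,\omega)$ with $\Sigma'=(m',\lambda,\omega')$, where $1\leq m'<m$. The two models have the same depth and the same $k$. Primes mark quantities that belong to $\Sigma'$. Define
\begin{gather*}
\beta=\log\frac{m+\lambda}{m'+\lambda},\qquad
\gamma=\log\frac{\omega'}\omega+\Big(1+\frac4{\omega'}\Big)\log\frac{4+\omega}{4+\omega'},\qquad
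f=\frac{m'}{m'+\lambda},\\
\kappa=\frac{(\beta+\gamma)r'}{1-r'f},\qquad \tau=\beta+f\kappa.
\end{gather*}

\begin{lemma}\label{lem:tilt}
In $\Sigma$, let $F$ be the event that none of $m-m'$ specified children of the root is visited. Let $n$ be the number of unvisited vertices among the other $m'$ children. For $\theta\geq0$,
\[
\E\big[e^{-\theta n}\mathbf 1_F\big]\geq\exp\Big(-\tau k-m'\big[\kappa u'(k)+\theta(1-\pi'(k))\big]\Big).
\]
\end{lemma}

\begin{proof}
Identify the tree of $\Sigma'$ with what remains after deleting the subtrees of the specified children. For a path in this smaller tree, let $J$ count the steps from the root, including a step that kills it. Let $U$ count the steps from level one to the root, and $W$ the steps from level one to level two. On such paths, the law of a particle in $\Sigma$ has density $e^{-\Lambda}$ with respect to its law in $\Sigma'$, where
\[
\Lambda=\beta J+U\log\frac{\omega'}\omega+(U+W)\log\frac{4+\omega}{4+\omega'}.
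\]

Now let $J,U,W,\Lambda$ denote totals over all particles that are ever active. The event that these particles form a given set depends only on the paths of that set. Summing over sets gives $\E[e^{-\theta n}\mathbf 1_F]=\E'[e^{-\theta n-\Lambda}]$.

We have $J=k+U$ and $\E'W=(4/\omega')\E'U$, so $\E'\Lambda=\beta k+(\beta+\gamma)\E'U$. Each step into the root either ends an excursion from the root or is the first arrival of an initially dormant particle. By Fact~\ref{fact:root},
\[
\E'U=r'f(k+\E'U)+m'r'u'(k).
\]
Therefore $\E'\Lambda=\tau k+m'\kappa u'(k)$. Since $\E'n=m'(1-\pi'(k))$, Jensen's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proposition}\label{prop:main}
The bound $(*_N)$ holds for every $N\geq0$.
\end{proposition}

\begin{proof}
For $N=0$ we have $u=0$. Assume $(*_{N-1})$ and give all models depth $N$. Increasing $\ell$ only shortens paths, so it suffices to treat $0\leq\ell\leq3/4$. For $i+j\leq3$, put
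\[
\Sigma_{ij}=(4-i-j,\ \ell+j,\ \omega_i),\qquad(\omega_0,\omega_1,\omega_2,\omega_3)=\big(1,\tfrac34,\tfrac12,\tfrac13\big).
\]
A subscript $ij$ marks quantities that belong to $\Sigma_{ij}$. Note that $\Sigma_{ij}^-=\Sigma_{i,j+1}$. Our goal is
\begin{equation}\label{eq:goal}
u_{00}(k)\leq 2.2+0.53(k-1)+0.95\big(\tfrac34-\ell\big)\qquad\text{for }k\geq2.
\end{equation}
We apply Lemma~\ref{lem:tilt} to the six pairs in Table~\ref{tab:one}. For $(\omega,\omega')$ equal to $(1,\frac34)$, $(1,\frac12)$, $(1,\frac13)$, and $(\frac34,\frac12)$, the values of $\gamma$ are approximately $0.037175$, $0.255097$, $0.761699$, and $0.081140$. In particular, they are positive.

\begin{table}[ht]
\small
\[
\begin{array}{c|cc|cc|cc}
&\multicolumn{2}{c|}{\ell=0}&\multicolumn{2}{c|}{\ell=3/8}&\multicolumn{2}{c}{\ell=3/4}\\
\Sigma,\ \Sigma'&\tau&\kappa&\tau&\kappa&\tau&\kappa\\\hline
\Sigma_{11},\Sigma_{21}&.44290&.07486&.37908&.06575&.33160&.05896\\
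\Sigma_{02},\Sigma_{12}&.31089&.06961&.27820&.06308&.25180&.05780\\
\Sigma_{01},\Sigma_{11}&.33766&.07497&.29940&.06732&.26905&.06125\\
\Sigma_{00},\Sigma_{10}&.36890&.08121&.32366&.07217&.28850&.06513\\
\Sigma_{00},\Sigma_{20}&.85119&.15804&.72934&.14063&.63949&.12780\\
\Sigma_{00},\Sigma_{30}&1.62496&.23867&1.30797&.20697&1.10521&.18669
\end{array}
\]
\caption{The constants of Lemma~\ref{lem:tilt}, shown to five decimals.}\label{tab:one}
\end{table}

\medskip\noindent\emph{Step 1: reduction to three values of $\ell$.}
Call a function of $\ell\in[0,\frac34]$ \emph{admissible} if it is nonnegative, nonincreasing, and convex on each of $[0,\frac38]$ and $[\frac38,\frac34]$. Sums and products of admissible functions are admissible. The functions $h,a,\beta,f$ are admissible, and expanding geometric series shows that so are $\kappa$, $\tau$, and (for $m\leq2$) $\Gamma$. An admissible function lies below the piecewise linear interpolation of its values at $0,\frac38,\frac34$.

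We read each row of Tables~\ref{tab:two} and~\ref{tab:three} as such an interpolation. The rows decrease in $\ell$, so they are admissible. Each row is obtained by inserting earlier rows into a formula given below, evaluating at the three points, and rounding up. The formulas are convex on both halves of the interval. Thus each row is an upper bound for all $\ell\in[0,\frac34]$.

\begin{table}[ht]
\small
\[
\begin{array}{l|c|c|c}
&\ell=0&\ell=3/8&\ell=3/4\\\hline
Z_{11}&.276+.463k&.240+.394k&.213+.343k\\
Z_{02}&.240+.324k&.216+.289k&.196+.260k\\
u_{11}&1.745+.629k&1.683+.535k&1.637+.465k\\
u_{02}&1.600+.431k&1.561+.384k&1.536+.346k\\
R_{10}&.220+.256k&.179+.217k&.150+.188k\\
R_{01}\ (k\geq3)&.190+.185k&.163+.164k&.143+.147k\\
R_{00}\ (k\geq4)&.482+.186k&.422+.165k&.376+.148k\\
Z_{01}&.262+.432k&.227+.372k&.201+.327k\\
Y_1&.9001+.4313k&.7835+.3707k&.6962+.3253k\\
Y_2&1.241+.948k&1.080+.800k&.966+.694k\\
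Y_3&.934+1.752k&.792+1.388k&.706+1.162k
\end{array}
\]
\caption{Upper bounds, valid for $k\geq2$ unless marked otherwise.}\label{tab:two}
\end{table}

\medskip\noindent\emph{Step 2: the first eight rows of Table~\ref{tab:two}.}
Apply Lemma~\ref{lem:tilt} with $\theta=0$ to the first two pairs of Table~\ref{tab:one}. Here $m'=1$, so \eqref{eq:upper} gives $u'(k)\leq a'+Bh'k$. For $\Sigma_{11}$ and $\Sigma_{02}$ we obtain
\[
\pi(k)\leq1-e^{-Z},\qquad Z=\tau k+\kappa(a'+Bh'k).
\]
The tangent line at $z=\log4$ shows that $1-e^{-z}\leq0.404+z/4$. So \eqref{eq:small} gives
\[
u(k)\leq\Gamma\big(a(0.404+Z/4)+Bhk\big)
\]
for these two models. This accounts for the first four rows.

The next three rows come from \eqref{eq:Maffine} and the definition of $R$. For $R_{10}$ use the row $u_{11}$ and $k_0=2$. For $R_{01}$ use the row $u_{02}$ and $k_0=3$. For $R_{00}$ use $u_{01}\leq a_{01}+R_{01}$ and $k_0=4$. Finally, Lemma~\ref{lem:tilt} for the third pair gives
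\begin{equation}\label{eq:pi01}
\pi_{01}(k)\leq1-e^{-Z_{01}},\qquad Z_{01}=\tau k+2\kappa\,u_{11}(k).
\end{equation}

\medskip\noindent\emph{Step 3: a bound on $\pi_{00}$.}
For $i=1,2,3$, let $\tau_i,\kappa_i$ be the constants of the pair $\Sigma_{00},\Sigma_{i0}$. Set
\begin{align*}
Y_1&=\tau_1k+3\kappa_1\big(a_{10}+R_{10}(k)\big),&
Y_2&=\tau_2k+2\kappa_2\Gamma_{20}(a_{20}+Bh_{20}k),\\
Y_3&=\tau_3k+\kappa_3(a_{30}+Bh_{30}k),&
Y_4&=k\log(1+4/\ell),
\end{align*}
with $Y_4=\infty$ at $\ell=0$. The first three complete Table~\ref{tab:two}.

Let $(\rho_1,\rho_2,\rho_3)=(0.801,0.618,0.495)$. Apply Lemma~\ref{lem:tilt} with $\theta=-\log\rho_i$, and bound $u_{i0}$ by \eqref{eq:upper} for $i=1,3$ and by \eqref{eq:small} for $i=2$. In the resulting bounds on $\kappa_iu_{i0}$, the coefficients of $\pi_{i0}$ are $\kappa_1a_{10}$, $\kappa_2\Gamma_{20}a_{20}$, and $\kappa_3a_{30}$. These are smallest at $\ell=3/4$, where they exceed $0.2222$, $0.4828$, and $0.7050$. Each is therefore larger than the corresponding $\theta$, and so we may replace $\pi_{i0}$ by $1$. We conclude that
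\begin{equation}\label{eq:Y}
\E\big[\rho_i^{\,n}\mathbf 1_F\big]\geq e^{-Y_i},
\end{equation}
where $F$ is the event that $i$ specified children of the root are unvisited, and $n$ counts the other unvisited children. Also, $e^{-Y_4}$ is the probability that all four children are unvisited.

Direct substitution shows that, for $s\in\{0,1,2,3\}$,
\begin{equation}\label{eq:weights}
\rho_1^s+0.199\binom s1\rho_2^{s-1}+0.112\binom s2\rho_3^{s-2}+0.09\binom s3\leq1.
\end{equation}
Take $s$ to be the number of unvisited siblings of $v_1$, and integrate over the event that $v_1$ is unvisited. Each binomial coefficient counts sets of unvisited siblings. Applying \eqref{eq:Y} to each such set together with $v_1$ yields
\begin{equation}\label{eq:pi00}
\pi_{00}(k)\leq1-e^{-Y_1}-0.597e^{-Y_2}-0.336e^{-Y_3}-0.09e^{-Y_4}.
\end{equation}

\medskip\noindent\emph{Step 4: Table~\ref{tab:three}.}
Insert the rows of Table~\ref{tab:two} into \eqref{eq:pi01} and \eqref{eq:pi00}. To make these bounds convex in $\ell$, replace each exponential using
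\[
e^{-Z(\ell)}\geq e^{-Z(\ell_*)}\big(1+Z(\ell_*)-Z(\ell)\big),
\]
with $\ell_*=0$ on $[0,\frac38]$ and $\ell_*=\frac34$ on $[\frac38,\frac34]$. We discard the $Y_4$ term on $[0,\frac38]$; on the other half, $Y_4$ is convex. For $\pi_{00}(4)$ we keep only the $Y_1$ term. At $\ell=\frac38$ we record the larger of the two resulting bounds. This gives the rows $\pi_{01}$ and $\pi_{00}$.

The rows $u_{01}$ and $u_{00}$ are \eqref{eq:upper}. The entries $R_{00}(4)$ come from Table~\ref{tab:two}. For $R_{00}(2)$ and $R_{00}(3)$ we use \eqref{eq:M}, which reads
\[
M_{00}(2)\leq0.39u_{01}(3)+0.21u_{01}(4),\qquad
M_{00}(3)\leq0.32u_{01}(4)+0.252u_{01}(5).
\]

\begin{table}[ht]
\footnotesize
\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{lc|ccc|ccc|ccc}
&k&\multicolumn{3}{c|}{\ell=0}&\multicolumn{3}{c|}{\ell=3/8}&\multicolumn{3}{c}{\ell=3/4}\\\hline
\pi_{01}&3,4,5&.790&.864&.912&.745&.826&.882&.694&.779&.841\\
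u_{01}&3,4,5&3.300&3.725&4.065&3.045&3.469&3.813&2.805&3.224&3.570\\
R_{00}&2,3,4&.804&1.001&1.226&.689&.868&1.082&.598&.760&.968\\
\pi_{00}&2,3,4&.7986&.8778&.928&.7425&.8377&.902&.6648&.7784&.865\\
u_{00}&2,3,4&3.404&3.859&4.247&3.084&3.570&3.991&2.726&3.251&3.736\\\hline
\text{goal}&2,3,4&3.442&3.972&4.502&3.086&3.616&4.146&2.730&3.260&3.790
\end{array}
\]
\caption{Upper bounds for small $k$. The last line is the right side of \eqref{eq:goal}, rounded down.}\label{tab:three}
\end{table}

The right side of \eqref{eq:goal} is linear in $\ell$, so the last two lines of Table~\ref{tab:three} prove \eqref{eq:goal} for $k=2,3,4$. For $k\geq5$, use $u_{00}\leq a_{00}+R_{00}$ and Table~\ref{tab:two}. At $k=5$ and the three values of $\ell$, this gives $4.667$, $4.472$, and $4.316$, while the right side of \eqref{eq:goal} is at least $5.032$, $4.676$, and $4.320$. The slope of the bound in $k$ is at most $0.186<0.53$, so \eqref{eq:goal} holds for all larger $k$ as well.
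\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The frog model on $\T_4$ with dormant particles down to level $N$ is the model $(4,0,1)$ with $k=1$. A particle at the root returns there with probability $1/4$. By Fact~\ref{fact:root} and Proposition~\ref{prop:main}, the expected number of root visits is
\[
\tfrac13+\tfrac43u(1)\leq\tfrac13+\tfrac43u(2)\leq\tfrac13+\tfrac43(3.4425)<4.93.
\]
Every activation in the full model is caused by a finite chain of particles. Monotone convergence as $N\to\infty$ therefore gives $\E V<5$.

For random initial numbers we argue as in \cite{JJ18}. The event that a vertex is visited is independent of the number of particles placed there. By the argument for Fact~\ref{fact:concave}, its probability is nondecreasing and concave in the number placed at any other vertex. Applying Jensen's inequality at the vertices of levels $1,\dots,N$ one at a time shows that the bound above still holds.
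\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Put $\alpha=4p/(1-p)$. For $p<1/2$, a walk started at level $n$ reaches the root with probability $(\alpha/4)^n$. If $p<1/5$, then $\alpha<1$, and $\E V$ is finite even when all particles start active. It remains to prove transience for all $\alpha>1$ close enough to $1$.

Modify the killed model so that, from levels two and beyond, particles step towards the root with probability $\alpha/(4+\alpha)$. Redefine
\[
u(k)=\sum_{n=1}^N\alpha^{n-1}\P(v_n\text{ is visited}),\qquad r=\frac\omega{4-\alpha+\omega}.
\]
Replace the value $\omega=1$ by $\omega=\alpha$ throughout, and replace the left side of $(*_N)$ by $1+\alpha u(k)$. Facts~\ref{fact:root} and~\ref{fact:concave} and Lemmas~\ref{lem:step} and~\ref{lem:tilt} keep their proofs, with the ray vertices now counted with weights.

The remaining formulas are continuous in $\alpha$. So the tables stay valid after their entries are increased by amounts that tend to $0$ as $\alpha\downarrow1$. The numerical comparisons that involve $\alpha$ are finitely many, and all are strict at $\alpha=1$. They are the two bounds on $u(1)$ in Lemma~\ref{lem:upper}, the conditions $B<C\omega<2B$ and $\gamma>0$, the decrease of the rows in $\ell$, the comparisons with $\theta$ in Step 3, and the comparisons of values and slopes in Step 4. Hence $(*_N)$ holds for all $N$ once $\alpha$ is close to $1$. Since $\FM(4,p)$ is the model $(4,0,\alpha)$, Fact~\ref{fact:root} gives $\E V<\infty$.
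\end{proof}

\begin{remark}
The frog model on the $5$-regular tree is transient too. It is the model $\Sigma=(5,0,1)$, for which $\Sigma^-=(4,1,1)$. Proposition~\ref{prop:main} gives $u^-(1)\leq2.73$, so $\E H(1)\leq1$ by \eqref{eq:EH}. Lemma~\ref{lem:step} then bounds $u(1)$ uniformly in $N$.
\end{remark}

\section{Proof of Theorem \ref{thm:e}}\label{sec:e}

In this section particles perform simple random walk on $\T_d$, and the numbers of dormant particles are independent and $\Poi(\mu)$-distributed. We reveal the number at a vertex only when that vertex is visited.

\begin{lemma}\label{lem:lower}
If $\mu<(d+1)xe^{-x}-1/(1-x)$ for some $x\in[1/d,1)$, then the model is transient.
\end{lemma}

\begin{proof}
Fix a non-root vertex $v$, and keep dormant particles only on the first $N$ levels of its subtree, counting $v$ as the first. Start one active particle at $v$ and freeze all particles that reach the parent of $v$. Let $x_N$ be the expected number frozen. Let $y_N\leq x_N$ be the same expectation when the dormant particles at $v$ are removed. Given the past, a particle sent into a previously visited subtree of this kind causes a mean of at most $y_N$ particles to come out.

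Put $y=1/(1+d(1-x))$. We claim that $x_N\leq x$ and $y_N\leq y$ for all $N$. This holds for $N=0$, since $x_0=y_0=1/d$. Assume it for $N$ and consider $N+1$ levels. Release particles from $v$ one at a time, as in Lemma~\ref{lem:step}, and let $J$ be the total number of steps from $v$. The expected number frozen is $\E J/(d+1)$. With no dormant particles at $v$ we have $\E J\leq1+\frac d{d+1}x\,\E J$, which gives $y_{N+1}\leq y$.

Now restore the particles at $v$. Write $z=x_{N+1}=\E J/(d+1)$, and let $K$ be the number of children of $v$ that are visited. Separating first entries to children from later ones gives
\begin{equation}\label{eq:flow}
(d+1)z\leq1+\mu+x\,\E K+dyz.
\end{equation}
When $n\geq1$ children are unvisited, the next step from $v$ finds one of them with probability $n/(d+1)$, and this increases $\sum_{i=n+1}^d1/i$ by $1/n$. The expected final value of this sum is therefore at most $z$. The final value is at least $-\log(1-K/(d+1))$, so Jensen's inequality gives $\E K\leq(d+1)(1-e^{-z})$. By \eqref{eq:flow}, we have $\varphi(z)\leq0$, where
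\[
\varphi(t)=(d+1-dy)t-(d+1)x(1-e^{-t})-1-\mu.
\]
This function is convex and $\varphi(0)<0$. Since $dy\leq1/(1-x)$, our hypothesis gives $\varphi(x)>0$. Hence $z<x$, which proves the claim.

In the model with dormant particles down to level $N$, each step from the root thus leads to a mean of at most $x$ arrivals at the root. So $\E V\leq x(1+\E V)$, and $\E V\leq x/(1-x)$ uniformly in $N$.
\end{proof}

For recurrence we use the following results from \cite[Section 3.1]{JJ16}. Put $c=\mu/(d+1)$. The variable $V$ stochastically dominates a fixed point of an operator $\mathcal B$ on probability laws. This operator preserves stochastic order, and
\[
\mathcal B\Poi(\lambda)=\Poi\big(c+\lambda(d-W)/d\big).
\]
Here $W$ is the number of leaves that are never visited in the following process on $d$ leaves. The first leaf is visited, each leaf receives $\Poi(c)$ particles, and each visited leaf sends $\Poi(\lambda/d)$ particles to each other leaf. All these numbers are independent, and any leaf that receives a particle is visited.

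By \cite[Theorem 3.1(b)]{MSH}, a mixture $\Poi(\Theta)$ dominates $\Poi(t)$ if $\E e^{-\Theta}\leq e^{-t}$. Suppose that
\begin{equation}\label{eq:boot}
\sup_{\lambda\geq0}\E e^{\lambda W/d}<e^c.
\end{equation}
Then $\mathcal B\Poi(\lambda)$ dominates $\Poi(\lambda+\epsilon)$ for some $\epsilon>0$ and all $\lambda\geq0$. Iterating from $\lambda=0$ shows that the fixed point dominates every Poisson law, and so the model is recurrent.

\begin{lemma}\label{lem:boot}
For fixed $c>1/e$, condition \eqref{eq:boot} holds for all large $d$.
\end{lemma}

\begin{proof}
Fix a set of $n$ leaves that does not contain the first, and let
\[
q=\exp\big(-c-\lambda(d-1-n)/d\big).
\]
Suppose that this is the set of unvisited leaves. Then each leaf in it receives no particle, either initially or from the $d-n$ leaves outside it. This has probability $qe^{-\lambda/d}$ for each leaf. Also, each leaf outside the set, other than the first, receives a particle initially or from another leaf outside the set. This has probability $1-q$ for each leaf. These events concern different receiving leaves and so are independent. Summing over sets gives
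\begin{equation}\label{eq:bin}
e^{\lambda n/d}\,\P(W=n)\leq\binom{d-1}nq^n(1-q)^{d-1-n}\leq\P\big(\Bin(d-1,q)\geq n\big).
\end{equation}

Put $\delta=c-1/e$ and $\psi(t)=te^{1-t}$. The function $\psi$ increases on $[0,1]$ to its maximum $\psi(1)=1$. If $\lambda n/d\geq1/e$, then
\[
\frac{(d-1)q}n\leq e^{-\delta}\,\psi\Big(\frac{d-1}{en}\Big)=:\theta_{n,d}\leq e^{-\delta},
\]
and Chernoff's bound shows that \eqref{eq:bin} is at most $\psi(\theta_{n,d})^n$. The values of $n$ with $\lambda n/d<1/e$ contribute at most $e^{1/e}$ to $\E e^{\lambda W/d}$. Thus, for every $\lambda\geq0$,
\[
\E e^{\lambda W/d}\leq e^{1/e}+\sum_{n\geq1}\psi(\theta_{n,d})^n.
\]
Each term of the series tends to $0$ as $d\to\infty$, and the $n$th term is at most $\psi(e^{-\delta})^n$. By dominated convergence, the right side tends to $e^{1/e}<e^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:e}]
Lemma~\ref{lem:lower} gives $\liminf\mu_c(d)/d\geq xe^{-x}$ for every $x\in(0,1)$, and we let $x\uparrow1$. Lemma~\ref{lem:boot} gives $\limsup\mu_c(d)/d\leq1/e$.
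\end{proof}

\begin{thebibliography}{BFJ+19}

\bibitem[AJ25]{AJ} S.~Ahmed and M.~Junge, \emph{The frog model with death revisited}, arXiv:2510.18792 (2025).

\bibitem[AMP02]{AMP} O.~S.~M.~Alves, F.~P.~Machado, and S.~Yu.~Popov, \emph{Phase transition for the frog model}, Electron. J. Probab. \textbf{7} (2002), no.~16.

\bibitem[BJL24]{BJL} E.~Bailey, M.~Junge, and J.~Liu, \emph{Critical drift estimates for the frog model on trees}, Electron. J. Probab. \textbf{29} (2024), no.~52.

\bibitem[BFJ+19]{BFJJT} E.~Beckman, N.~Frank, Y.~Jiang, M.~Junge, and S.~Tang, \emph{The frog model on trees with drift}, Electron. Commun. Probab. \textbf{24} (2019).

\bibitem[GR18]{GR} S.~Gallo and P.~M.~Rodr\'iguez, \emph{Frog models on trees through renewal theory}, J. Appl. Probab. \textbf{55} (2018), 887--899.

\bibitem[GTW22]{GTW} C.~Guo, S.~Tang, and N.~Wei, \emph{On the minimal drift for recurrence in the frog model on $d$-ary trees}, Ann. Appl. Probab. \textbf{32} (2022).

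\bibitem[HJJ16]{HJJ16} C.~Hoffman, T.~Johnson, and M.~Junge, \emph{From transience to recurrence with Poisson tree frogs}, Ann. Appl. Probab. \textbf{26} (2016), 1620--1635.

\bibitem[HJJ17]{HJJ17} C.~Hoffman, T.~Johnson, and M.~Junge, \emph{Recurrence and transience for the frog model on trees}, Ann. Probab. \textbf{45} (2017), 2826--2854.

\bibitem[JJ16]{JJ16} T.~Johnson and M.~Junge, \emph{The critical density for the frog model is the degree of the tree}, Electron. Commun. Probab. \textbf{21} (2016), no.~82.

\bibitem[JJ18]{JJ18} T.~Johnson and M.~Junge, \emph{Stochastic orders and the frog model}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018).

\bibitem[LP90]{LP} C.~Lef\`evre and P.~Picard, \emph{A non-standard family of polynomials and the final size distribution of Reed--Frost epidemic processes}, Adv. in Appl. Probab. \textbf{22} (1990), 25--48.

\bibitem[Mat23]{Mat} P.~Mathews Jr., \emph{Improved critical drift estimates for the frog model on trees}, arXiv:2309.14443 (2023).

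\bibitem[MSH03]{MSH} N.~Misra, H.~Singh, and E.~J.~Harner, \emph{Stochastic comparisons of Poisson and binomial random variables with their mixtures}, Statist. Probab. Lett. \textbf{65} (2003).

\end{thebibliography}

\end{document}
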